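\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cp}{\mathbb{C}P}
\newcommand{\rp}{\mathbb{R}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\ogw}{OGW}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title{Lagrangian spherical space forms in complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

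\begin{document}

\begin{abstract}
We prove that for $n\geq 4$, a Lagrangian submanifold of $\cp^n$ whose universal cover is a mod $2$ homology sphere is homotopy equivalent to $\rp^n$. Nothing is assumed about the first homology or the minimal Maslov number. In particular, $\rp^n$ is the only spherical space form with a Lagrangian embedding in $\cp^n$. The Chiang Lagrangian shows that this fails for $n=3$.

The proof turns the arithmetic of basic open Gromov-Witten invariants into an obstruction. Torsion in the cohomology of the Lagrangian ties the parity of the Maslov $2$ disk count to the denominator of a second basic invariant. Index theory on the moduli space of disks bounds that denominator and forces the count to be even. The Lagrangian can then be identified in the Fukaya category in characteristic $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which spherical space forms embed in $\cp^n$ as Lagrangian submanifolds, for all $n\geq 4$. The only one is $\rp^n$. In dimension three there is another, the Chiang Lagrangian~\cite{Ch}, whose open Gromov-Witten invariants were computed by Hollands, Kosloff, Sela, Shu and Solomon~\cite{HKSSS}. From their work we take the notion of a basic invariant and the observation that torsion in the cohomology of a Lagrangian is reflected in the denominators of its invariants. One step of our proof, a parity constraint on the simplest disk count, can be phrased in these terms.

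\subsection{Invariants}\label{ssec:inv}
Write $X=\cp^n$ and $N=n+1$. Let $H$ be the hyperplane class, and normalize the Fubini-Study form $\omega$ so that a line has area $1$. Throughout, $L\subset X$ is a closed connected Lagrangian with $H^1(L;\R)=0$. This vanishing follows from the hypotheses of each of our theorems.

The map $H^2(X,L;\R)\to H^2(X;\R)$ is injective, so the Maslov class is $2N[\omega]$ and $L$ is monotone. The areas of disks with boundary on $L$ form a group $\frac1m\Z$ with $m\in\Z_{>0}$, and the minimal Maslov number is
\[
N_L=2N/m.
\]
Sending a loop to the area of a disk that it bounds defines a surjection
\[
\phi:\pi_1(L)\longrightarrow \tfrac1m\Z/\Z\simeq\Z/m.
\]

Suppose that $n=2k+1$ and $N_L=2$. For a generic compatible almost complex structure, the unparameterized holomorphic disks of Maslov index $2$ form a closed manifold $\M$ of dimension $2k$. Let $D\to\M$ be the universal disk and let $u:(D,\partial D)\to(X,L)$ be the evaluation map. Given an orientation of $\M$, set
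\begin{equation}\label{eq:basic}
\ogw_{1,1}=\deg\big(u|_{\partial D}:\partial D\to L\big),\qquad
\ogw_{1,0}(\omega^{k+1})=\int_D u^*\omega^{k+1}.
\end{equation}
For a spin rational homology sphere these are, up to sign, open Gromov-Witten invariants in the sense of Solomon-Tukachinsky~\cite{ST}. They are \emph{basic} in the sense of~\cite[Theorem 4]{HKSSS}, that is, they receive no corrections from bounding cochains. We take~\eqref{eq:basic} as the definition. The parity of $\ogw_{1,1}$ makes sense without orientations. We say that an orientable $L$ has \textbf{even disk count} if $N_L>2$, or if $N_L=2$ and $\ogw_{1,1}$ is even.

\subsection{Statement of results}
A mod $2$ homology sphere is a closed manifold with the $\F_2$-homology of a sphere.

\begin{thm}\label{thm:main}
Let $n\geq4$, and let $L\subset\cp^n$ be a closed connected Lagrangian whose universal cover is a mod $2$ homology sphere. Then $N_L=n+1$, $\pi_1(L)\simeq\Z/2$, and $L$ is homotopy equivalent to $\rp^n$.
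\end{thm}

\begin{cor}\label{cor:forms}
Let $n\geq4$, and let $\Gamma\subset O(n+1)$ be a finite group acting freely on $S^n$. Then $S^n/\Gamma$ has a Lagrangian embedding in $\cp^n$ if and only if $\Gamma=\{\pm1\}$. In particular, $\cp^n$ contains no Lagrangian lens space other than $\rp^n$.
\end{cor}

\begin{cor}\label{cor:betti}
Let $n\geq 4$, and let $L\subset\cp^n$ be a closed connected Lagrangian with finite fundamental group. Either $L$ is homotopy equivalent to $\rp^n$, or the mod $2$ Betti numbers of its universal cover add up to at least $4$.
\end{cor}

The method also gives a result with no hypothesis on the universal cover.

\begin{thm}\label{thm:rp}
Let $n\geq5$ be odd, and let $L\subset\cp^n$ be a closed Lagrangian with the mod $2$ cohomology ring of $\rp^n$. Then $L$ has even disk count and is isomorphic to $\rp^n$ in the monotone Fukaya category over $\overline{\F}_2$. Any two such Lagrangians that are transverse meet in at least $n+1$ points.
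\end{thm}

\subsubsection{Earlier work}
Characterizations of $\rp^n$ among the Lagrangians of $\cp^n$ go back to Seidel~\cite{Se}. They were strengthened by Biran-Cieliebak~\cite{BCi}, Biran~\cite{Bi}, Biran-Cornea~\cite{BC} and Damian~\cite{Da}. Finally, Konstantinov-Smith~\cite{KS} proved that a monotone Lagrangian with $N_L=n+1$ is homotopy equivalent to $\rp^n$. These results assume that $N_L=n+1$, or a condition such as $2H_1(L;\Z)=0$ that implies it. The new content of Theorem~\ref{thm:main} is that $N_L=n+1$ holds automatically, after which~\cite{KS} applies. For even $n$ this is immediate, so the work is in odd dimensions.

The Chiang Lagrangian is a quotient of $S^3$ by a group of order $12$ and has $N_L=2$. It led Mikhalkin~\cite[Question 6.22]{Mi} and Evans~\cite[Problem J.5]{Ev} to ask for further Lagrangian rational homology spheres in $\cp^3$. As reported in~\cite[Section J.5]{Ev}, Konstantinov reduced the candidates to an infinite list of spherical space forms. Corollary~\ref{cor:forms} settles the question for space forms in all higher dimensions. We make no claim about $n=3$.

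\subsubsection{Basic invariants and denominators}
Call a map a \textbf{mod $2$ equivalence} if it induces an isomorphism on cohomology with $\F_2$ coefficients. For odd $n$ and a finite cyclic group $C$, let $S^n/C$ denote the lens space defined by the scalar action. It is the $n$-skeleton of the classifying space $S^\infty/C$.

\begin{dfn}
Let $n$ be odd and let $C$ be the $2$-primary part of $\Z/m$. We say that $L$ is \textbf{of lens type} if $C\neq0$ and a map $g:L\to S^n/C$ classifying the $2$-primary part of $\phi$ is a mod $2$ equivalence.
\end{dfn}

We show in Section~\ref{sec:top} that a counterexample to Theorem~\ref{thm:main} would be of lens type. The main step is the next theorem.

\begin{thm}\label{thm:parity}
Let $n=2k+1\geq5$, and let $L$ be of lens type with $N_L=2$. If $4\mid N$, assume also that the universal cover of $L$ is a mod $2$ homology sphere. Then $\M$ is orientable, and $\ogw_{1,1}$ and $N\cdot\ogw_{1,0}(\omega^{k+1})$ are even integers.
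\end{thm}

The torsion in $H^*(L;\Z)$ makes these two integers congruent modulo $2$. So the disk count is odd exactly when the denominator of $\ogw_{1,0}(\omega^{k+1})$ contains the full power of $2$ dividing $N$. This happens for the Chiang Lagrangian, where $\ogw_{1,1}=-3$ and $\ogw_{1,0}(\omega^2)=\frac14$ by~\cite[Theorem 2]{HKSSS}. For $n\geq5$ we compute $w_2(\M)$ by index theory, and the Wu formula then forbids such a denominator. The use of the tangent bundle of a moduli space of disks to obstruct Lagrangian embeddings is due to Abouzaid~\cite{Ab}, in the setting of exotic spheres in cotangent bundles.

\subsubsection{Floer cohomology in characteristic $2$}
An even disk count lets us bring in the Fukaya category over $\kk=\overline{\F}_2$.

\begin{thm}\label{thm:floer}
Let $n\geq5$ be odd, and let $L$ be of lens type with even disk count. Then $m\equiv2\pmod 4$. Moreover, for every character $\rho:\pi_1(L)\to\kk^\times$ that factors through $\phi$, the object $(L,\rho)$ is non-zero and isomorphic to $\rp^n$ in the monotone Fukaya category over $\kk$.
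\end{thm}

The proof uses the description of this category due to Evans-Lekili~\cite{EL} and Smith~\cite{Sm}. Tonkonog~\cite{To} showed earlier that it is split-generated by $\rp^n$.

\subsubsection{Sharpness}
There is a Lagrangian $(SU(3)/SO(3))/(\Z/3)\subset\cp^5$; see~\cite{Ir}. Its universal cover is a rational homology sphere with total mod $2$ Betti number $4$. Hence $\F_2$ cannot be replaced by $\Q$ in Theorem~\ref{thm:main}, and the bound in Corollary~\ref{cor:betti} is attained.

\subsection{Directions for future research}
We do not know whether the Lagrangians of Theorem~\ref{thm:rp} must be homotopy equivalent to $\rp^n$. By Theorem~\ref{thm:floer}, any other example would have a cyclic cover of odd degree with large mod $2$ cohomology. It is also natural to ask whether Theorem~\ref{thm:main} holds with rational coefficients when $L$ is relatively spin.

\subsection{Outline}
Section~\ref{sec:back} collects the results from Floer theory that we use. Section~\ref{sec:top} reduces Theorems~\ref{thm:main} and~\ref{thm:rp} to Lagrangians of lens type. Theorem~\ref{thm:parity} is proved in Section~\ref{sec:basic}, and Theorem~\ref{thm:floer} in Section~\ref{sec:floer}. Section~\ref{sec:proofs} completes the proofs of the main results.

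\section{Background}\label{sec:back}

\subsection{Floer cohomology}
A character $\rho:\pi_1(L)\to\kk^\times$ defines a rank one local system on $L$. Its \textbf{curvature} is $\sum\rho(\partial v)\in\kk$, summed over the Maslov $2$ disks $v$ whose boundary passes through a generic point of $L$. For the facts below, see~\cite{Oh,Bu,BC,BC2}. The Novikov variable is set to $1$.

\begin{prop}\label{prop:oh}
Suppose that $N_L\geq2$ and that $\rho,\rho'$ have the same curvature.
\begin{enumerate}
\item $HF^*((L,\rho),(L,\rho'))$ is graded by $\Z/N_L$. It is the limit of a spectral sequence that starts from $H^*(L;\Hom(\rho,\rho'))$ and whose differential $d_r$ has degree $1-rN_L$.
\item If $\rho=\rho'$, the spectral sequence is multiplicative, and its last page is the associated graded algebra of Floer cohomology. If moreover $N_L=2$ and $a\in H^1(L;\kk)$, then $d_1a=\sum\langle a,\partial v\rangle\rho(\partial v)$, summed over the same disks as the curvature.
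\item The closed-open map is a unital graded algebra homomorphism
\[
\mathcal{CO}:QH^*(X)=\kk[H]/(H^N-1)\longrightarrow HF^*((L,\rho),(L,\rho)).
\]
The class $H|_L$ is a cycle on every page and is the leading term of $\mathcal{CO}(H)$.
\end{enumerate}
\end{prop}

We also need the main result of Konstantinov-Smith.

\begin{thm}[\cite{KS}]\label{thm:ks}
For $n\geq2$, a closed connected monotone Lagrangian in $\cp^n$ of minimal Maslov number $n+1$ has fundamental group $\Z/2$ and is homotopy equivalent to $\rp^n$.
\end{thm}

\subsection{The Fukaya category}
Let $n$ be odd. Denote by $\cF$ the split-closed derived monotone Fukaya category~\cite{Sh} of $X$ over $\kk$, built from oriented monotone Lagrangians with rank one local systems of curvature zero. It is $\Z/2$-graded. The superpotential of the Clifford torus is
\[
W=z_1+\cdots+z_n+\frac1{z_1\cdots z_n}.
\]
Its critical points are $(\zeta,\ldots,\zeta)$ with $\zeta^N=1$, and they all have critical value $N\zeta=0$. The next statement combines the generation theorem for toric Fano varieties in~\cite{EL} with~\cite[Theorem C]{Sm}. Both hold in every characteristic.

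\begin{thm}[\cite{EL,Sm}]\label{thm:hms}
There is an orthogonal decomposition $\cF=\bigoplus_\zeta\cF_\zeta$, indexed by the $\zeta\in\kk$ with $\zeta^N=1$. As a $\Z/2$-graded $\kk$-linear category, $\cF_\zeta$ is equivalent to the homotopy category of matrix factorizations of $W$ over the completed local ring at $(\zeta,\ldots,\zeta)$.
\end{thm}

\section{Lagrangians of lens type}\label{sec:top}

The line bundle $\Lambda=\mathcal O(1)|_L$ is flat with holonomy $\exp(\pm2\pi i\phi)$. Since $TL\otimes\C\simeq TX|_L$, the Euler sequence gives
\begin{equation}\label{eq:euler}
(TL\oplus\R)\otimes\C\simeq\Lambda^{\oplus N}.
\end{equation}

Suppose $L$ is of lens type and $n=2k+1$. Then $L$ is an orientable rational homology sphere, so $N_L$ is even and $m\mid N$. Let $\alpha\in H^1(L;\F_2)$ be the reduction of $\phi$, and let $\beta\in H^2(L;\F_2)$ be the reduction of $H|_L=c_1(\Lambda)$. These are the pull-backs by $g$ of the generators of $H^*(S^n/C;\F_2)$. Therefore
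\begin{equation}\label{eq:ring}
\{\beta^j,\ \alpha\beta^j\}_{0\leq j\leq k}\ \text{ is a basis of }H^*(L;\F_2),\qquad\text{and}\quad \alpha^2=0\ \text{ if }4\mid m.
\end{equation}

\subsection{Topological lemmas}
A subscript $(2)$ denotes localization at $2$. The cone of a mod $2$ equivalence of finite complexes has finite reduced homology of odd order. So such a map induces an isomorphism on every cohomology theory localized at $2$. This applies to $K$, to $KO$, and to the group $[\,\cdot\,,BG]$ of stable spherical fibrations~\cite{MM}.

Let $\Lambda'$ be a complex line bundle of odd order $r$ on a connected finite complex $Y$. Then $1+\Lambda'+\cdots+\Lambda'^{\,r-1}$ has odd rank, so it is a unit of $K(Y)_{(2)}$. It annihilates $\Lambda'-1$, so
\begin{equation}\label{eq:odd}
\Lambda'=1\quad\text{in }K(Y)_{(2)}.
\end{equation}

Let $\xi$ be the tautological real line bundle on $\rp^n$. By Adams~\cite{Ad1,Ad2}, the class $\xi\otimes\C-1$ has order $2^{\lfloor n/2\rfloor}$ in $K(\rp^n)$, and $\widetilde{KO}(\rp^n)\to[\rp^n,BG]$ is injective. The first lemma is a $2$-local form of Atiyah's theorem on the homotopy invariance of the tangent sphere bundle~\cite{At}.

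\begin{lm}\label{lm:tangent}
Let $f:Y\to Y_0$ be a mod $2$ equivalence of closed connected $n$-manifolds.
\begin{enumerate}
\item If $Y_0=\rp^n$, then $TY\oplus\R=Nf^*\xi$ in $KO(Y)_{(2)}$.
\item If $Y$ and $Y_0$ are orientable, then $p_1(Y)-f^*p_1(Y_0)$ is divisible by $8$ in $H^4(Y;\Z)_{(2)}$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\eta=f^*TY_0-TY$. The map of Thom spectra $Y^{-f^*TY_0}\to Y_0^{-TY_0}$ is a $2$-local equivalence. So an odd multiple of the Pontryagin-Thom map $S^0\to Y_0^{-TY_0}$ lifts to a map $S^0\to Y^{-f^*TY_0}$, which hits the top mod $2$ homology class. Its Atiyah dual~\cite{At} is a stable map $Y^\eta\to S^0$ of odd degree on each fiber. By Adams' version of Dold's theorem~\cite[Part I, Theorem 1.1]{Ad2}, an odd multiple of $\eta$ vanishes in $[Y,BG]$.

If $Y_0=\rp^n$, then $\widetilde{KO}(Y)_{(2)}\to[Y,BG]_{(2)}$ is injective, because this holds for $\rp^n$. Hence $\eta=0$ in $KO(Y)_{(2)}$, which proves (a).

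For (b), an odd multiple of $\eta$ is pulled back from the fiber $G/O$ of $BO\to BG$. So it suffices to show that $p_1$ is divisible by $8$ in $H^4(G/O;\Z)$. Since $\pi_1(G/O)=\pi_3(G/O)=0$, we have $H_3(G/O;\Z)=0$. Thus it suffices to evaluate $p_1$ on closed oriented $4$-manifolds $B\to G/O$. Such a map determines a degree one normal map $B'\to B$, and the signatures of $B'$ and $B$ differ by $\pm\frac13\int_Bp_1$. This difference is the signature of an even unimodular form, so it is divisible by $8$; see~\cite{MM}.
\end{proof}

\begin{lm}\label{lm:rpcover}
Let $n=2k+1\geq5$ with $n\neq7$. Let $Y\to L$ be a finite covering, and suppose there is a mod $2$ equivalence $Y\to\rp^n$. Then $\phi(\pi_1(Y))$ has even order.
\end{lm}

\begin{proof}
Otherwise the pull-back of $\Lambda$ to $Y$ has odd order. Then~\eqref{eq:euler}, \eqref{eq:odd} and Lemma~\ref{lm:tangent}(a) give $N(\xi\otimes\C-1)=0$ in $K(\rp^n)$. So $2^k$ divides $2k+2$, which forces $k=1$ or $k=3$.
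\end{proof}

The next lemma is Seidel's periodicity argument~\cite{Se}.

\begin{lm}\label{lm:seidel}
Let $n\geq2$. Then $m\neq1$. If $n$ is odd, then $L$ is not a mod $2$ homology sphere.
\end{lm}

\begin{proof}
When $N_L\geq2$, multiplication by the invertible class $\mathcal{CO}(H)$ shows that $HF^*(L,L)$ is $2$-periodic. Suppose $m=1$. Then $N_L=2n+2$, and the spectral sequence degenerates for degree reasons. So $HF^0\neq0$ and $HF^{2n}=0$, a contradiction.

Suppose $n$ is odd and $L$ is a mod $2$ homology sphere. Then $m$ is odd, so $N_L=2N/m$ is divisible by $4$ and does not divide $n+1$. Again the spectral sequence degenerates. So $HF^0\neq0$ and $HF^2=0$, a contradiction.
\end{proof}

\subsection{Reduction to lens type}

\begin{prop}\label{prop:lens}
Let $n\geq5$ be odd, and write $\Gamma=\pi_1(L)$.
\begin{enumerate}
\item If $L$ has the mod $2$ cohomology ring of $\rp^n$, then $L$ is of lens type and $m\equiv2\pmod4$.
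\item Suppose the universal cover $\tL$ is a mod $2$ homology sphere and $m\neq2$. Then $L$ is of lens type, and $\phi$ is injective on each Sylow $2$-subgroup of $\Gamma$. Moreover, $\tL/\Gamma'\to L$ is a mod $2$ equivalence for every subgroup $\Gamma'\subset\Gamma$ of odd index.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The generator of $H^1(L;\F_2)$ is classified by a mod $2$ equivalence $L\to\rp^n$. So $L$ is orientable and $H_1(L;\Z)_{(2)}\simeq\Z/2$. It remains to see that $m$ is even. For $n\neq7$ this is Lemma~\ref{lm:rpcover}. For $n=7$ we have $m\mid8$, and $m\neq1$ by Lemma~\ref{lm:seidel}.

(b) By the Lefschetz fixed point theorem $\Gamma$ preserves the orientation of $\tL$, so $L$ is orientable and $m\mid N$. Let $S\subset\Gamma$ be a Sylow $2$-subgroup. A covering of odd degree is injective on mod $2$ cohomology, by transfer. So if $S$ were trivial, $L$ would be a mod $2$ homology sphere, contrary to Lemma~\ref{lm:seidel}.

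Let $A\subset S$ be a non-trivial cyclic subgroup, and let
\[
f_A:\tL/A\longrightarrow S^n/A
\]
classify the universal covering. By the Cartan-Leray spectral sequence, $f_A^*$ is an isomorphism on mod $2$ cohomology in degrees less than $n$ and is injective in degree $n$. Both groups in degree $n$ are $\F_2$, so $f_A$ is a mod $2$ equivalence.

We claim that $\phi|_S$ is injective. If $n\neq7$, apply Lemma~\ref{lm:rpcover} to $\tL/A$ for each $A$ of order $2$. It follows that $\ker\phi|_S$ contains no involution, so it is trivial.

Now let $n=7$, so that $m\in\{4,8\}$ and $\phi(S)=\Z/m$. By Smith theory $S$ contains no copy of $(\Z/2)^2$, so it is cyclic or generalized quaternion. It surjects onto $\Z/4$, so it is cyclic. Suppose $\phi|_S$ is not injective. Then $S$ has a subgroup $A$ of order $8$, and $\phi|_A$ is not injective. Let $Y=\tL/A$, and let $z\in H^2(Y;\Z)$ be the pull-back by $f_A$ of the first Chern class of the tautological line bundle. Then $z^2$ generates $H^4(Y;\Z)_{(2)}\simeq\Z/8$, and
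\[
f_A^*p_1(S^7/A)=4z^2\neq0.
\]
On the other hand, $c_1(\Lambda)$ pulls back to an even multiple of $z$. So~\eqref{eq:euler} gives $p_1(Y)=-28\,c_1(\Lambda)^2=0$. This contradicts Lemma~\ref{lm:tangent}(b) and proves the claim.

Thus $\phi$ identifies $S$ with the $2$-primary part $C$ of $\Z/m$. Given $\Gamma'$ of odd index, choose $S\subset\Gamma'$ and consider
\[
\tL/S\longrightarrow\tL/\Gamma'\longrightarrow L\overset{g}{\longrightarrow}S^n/C.
\]
On mod $2$ cohomology, the first two maps are injective by transfer, and the composition induces the isomorphism $f_S^*$. Hence all three maps are mod $2$ equivalences.
\end{proof}

\section{Parity of basic invariants}\label{sec:basic}

In this section $L$ satisfies the hypotheses of Theorem~\ref{thm:parity}. In particular, $n=2k+1\geq5$ and $m=N$.

\subsection{Families of disks}
A \textbf{family of disks} over a closed manifold $B$ consists of a Hermitian line bundle $\Psi\to B$, with unit disk bundle $\pi:D\to B$, and a map $u:(D,\partial D)\to(X,L)$ of area $1/N$ on each fiber. The map $u$ need not be holomorphic. Let $\psi=c_1(\Psi)$, and let $h\in H^2(B;\Z)$ be the restriction of $u^*H$ to the zero section. Let $U$ be the Thom class of $\Psi$, and regard $[\omega]$ as a class in $H^2(X,L;\Q)$. The Thom isomorphism gives
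\begin{equation}\label{eq:thom}
u^*[\omega]=U/N\ \text{ in }H^2(D,\partial D;\Q),\qquad\text{hence}\qquad \psi=Nh\ \text{ in }H^2(B;\Q).
\end{equation}
The pair $(u^*TX,u^*TL)$ determines a family of real Cauchy-Riemann operators up to homotopy. Denote its index by $\Ind(u)\in KO(B)$, and set
\[
T(u)=\Ind(u)-\Psi-\R\in KO(B).
\]

Holomorphic disks of Maslov index $2$ have minimal area. So they are simple~\cite{La}, they are regular for a generic almost complex structure, and they cannot bubble. The parameterized disks form a principal $PSL_2(\R)$-bundle over the closed manifold $\M$. Reducing its structure group to $S^1$ makes the universal disk a family of disks over $\M$. The adjoint bundle is $\Psi\oplus\R$, so for this family
\[
T\M=T(u)\quad\text{in }KO(\M).
\]

\begin{lm}\label{lm:cong}
We have $\ogw_{1,1}\equiv\int_\M h^k\pmod2$. If $\M$ is oriented, then
\[
N\cdot\ogw_{1,0}(\omega^{k+1})=\int_\M h^k.
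\]
\end{lm}

\begin{proof}
By~\eqref{eq:ring}, the mod $2$ degree of $u|_{\partial D}$ is $\int_{\partial D}u^*(\alpha\beta^k)$. On $\partial D$ we have $u^*\beta=\pi^*h$. The boundary of each disk is sent by $\phi$ to the generator $1/N$, so $u^*\alpha$ is non-zero on each fiber of $\partial D$. Integration over the fiber gives the first claim. The second follows from~\eqref{eq:thom}, since $\pi_*U^{k+1}=\psi^k$.
\end{proof}

\begin{prop}\label{prop:w2}
The manifold $\M$ is orientable, and
\[
\int_\M w_2(\M)\,h^{k-1}\equiv k\int_\M h^k\pmod 2.
\]
\end{prop}

We prove this in the next two subsections. First we deduce the parity theorem.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Since $\M$ is orientable, its second Wu class is $w_2(\M)$. Since $h$ is integral, $Sq^1h=0$. So the Wu formula gives
\[
w_2(\M)\,h^{k-1}=Sq^2(h^{k-1})=(k-1)h^k.
\]
Comparison with Proposition~\ref{prop:w2} shows that $\int_\M h^k$ is even. Now apply Lemma~\ref{lm:cong}.
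\end{proof}

\subsection{The case $N\equiv2\pmod4$}
For a finite CW pair $(Y,Y')$, let $\cK(Y,Y')$ be the Grothendieck group of pairs $(E,F)$, where $E$ is a complex vector bundle on $Y$ and $F\subset E|_{Y'}$ is a totally real subbundle of maximal rank. Equivalently, it is $\pi_0$ of the homotopy fiber product of $\mathrm{Map}(Y,\Z\times BU)$ and $\mathrm{Map}(Y',\Z\times BO)$ over $\mathrm{Map}(Y',\Z\times BU)$. So there is a natural exact sequence
\begin{equation}\label{eq:mv}
K^{-1}(Y')\overset{\delta}{\longrightarrow}\cK(Y,Y')\longrightarrow K(Y)\oplus KO(Y')\longrightarrow K(Y').
\end{equation}
For a disk bundle $D\to B$, the index is a homomorphism $\cK(D,\partial D)\to KO(B)$.

\begin{proof}[Proof of Proposition~\ref{prop:w2} when $N\equiv2\pmod4$]
Here $k$ is even and $g$ is a mod $2$ equivalence $L\to\rp^n$. The bundle $\Lambda$ is the tensor product of $g^*\xi\otimes\C$ with a line bundle of odd order. So $\Lambda=g^*\xi\otimes\C$ in $K(L)_{(2)}$ by~\eqref{eq:odd}. By~\eqref{eq:mv}, there is a class $\kappa\in\cK(X,L)_{(2)}$ with image $(\mathcal O(1),g^*\xi)$. The Euler sequence and Lemma~\ref{lm:tangent}(a) show that $(TX\oplus\C,TL\oplus\R)$ has the same image as $N\kappa$. Hence
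\[
(TX\oplus\C,\,TL\oplus\R)=N\kappa+\delta(g^*\tau)\qquad\text{for some }\tau\in K^{-1}(\rp^n)_{(2)}.
\]

Let $B$ be a circle or a closed oriented surface mapping to $\M$, and pull back the universal family to $B$. Then $\dim\partial D\leq3$, so $g\circ u|_{\partial D}$ is homotopic to a map into $\rp^4\subset\rp^n$. Since $K^{-1}(\rp^4)=0$, the class $\tau$ pulls back to zero on $\partial D$. Therefore $\Ind(u)+\R$ is divisible by $N$ in $KO(B)_{(2)}$. But $N$ is even and $\widetilde{KO}(B)$ is annihilated by $2$, so $\Ind(u)$ is stably trivial. The real bundle underlying $\Psi$ is also stably trivial on $B$, since $\psi$ is even by~\eqref{eq:thom}. Thus $T\M$ is stably trivial on $B$.

Taking $B$ to be a circle shows that $\M$ is orientable. Taking $B$ to be an oriented surface Poincar\'e dual to $h^{k-1}$ gives $\int_\M w_2(\M)h^{k-1}=0$. This is the claim, because $k$ is even.
\end{proof}

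\subsection{The case $N\equiv0\pmod4$}
Now $n\geq7$ and $\tL$ is a mod $2$ homology sphere. Since $m=N\neq2$, Proposition~\ref{prop:lens}(b) applies.

\begin{lm}\label{lm:p1}
For every family of disks over a closed oriented $4$-manifold $B$,
\[
\int_Bp_1(T(u))=\left(\frac{(N+1)(N+2)}6-N^2\right)\int_Bh^2.
\]
\end{lm}

\begin{proof}
We use rational coefficients. Glue $D$ to its fiberwise conjugate along $\partial D$ to obtain a $\cp^1$-bundle $\pi:Z\to B$. Let $U_+,U_-\in H^2(Z)$ be Poincar\'e dual to the two sections formed by the centers of the disks, and let $T_\pi$ be the vertical tangent bundle. Then
\[
U_+U_-=0,\qquad \pi_*(U_\pm^3)=\psi^2,\qquad c_1(T_\pi)=U_++U_-.
\]

Let $Y=X\cup_LX$. Glue $TX$ on the first copy of $X$ to its conjugate on the second, using the real structure $TX|_L=TL\otimes\C$. Call the resulting bundle $V$. The map $u$ doubles to a map $\hat u:Z\to Y$. By Schwarz reflection, $\Ind(u)\otimes\C$ is the index of the fiberwise Dolbeault operator on $\hat u^*V$.

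Let $H_\pm\in H^2(Y)$ be the extensions by zero of $[\omega]\in H^2(X,L)$ from the two copies of $X$. Since $n\geq7$, the groups $H^1(L)$, $H^3(L)$ and $H^5(L)$ vanish. By the Mayer-Vietoris sequence, a class on $Y$ of degree $2$, $4$ or $6$ is determined by its restrictions to the two copies of $X$. Thus, in degrees at most $6$,
\[
ch(V)=n+N(e^{H_+}-1)+N(e^{-H_-}-1).
\]
By~\eqref{eq:thom} we have $\hat u^*H_\pm=\pm U_\pm/N$, the sign coming from the reversed orientation of the second disk. Set
\[
F(t)=(Ne^{t/N}-1)\,\frac{t}{1-e^{-t}}.
\]
Since $U_+U_-=0$, in degrees at most $6$ we have
\[
ch(\hat u^*V)\,Td(T_\pi)=F(U_+)+F(U_-)-n.
\]
The coefficient of $t^3$ in $F$ is
\[
\frac1{6N^2}+\frac1{4N}+\frac1{12}=\frac{(N+1)(N+2)}{12N^2}.
\]
So the index theorem for families~\cite{AS} and~\eqref{eq:thom} give
\[
p_1(\Ind(u))=ch_2(\Ind(u)\otimes\C)=\frac{(N+1)(N+2)}{6N^2}\,\psi^2=\frac{(N+1)(N+2)}{6}\,h^2.
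\]
It remains to subtract $p_1(\Psi)=\psi^2=N^2h^2$.
\end{proof}

Let $\cP$ be a connected component of the space of smooth maps $v:(D^2,\partial D^2)\to(X,L)$ of area $1/N$. Let $P$ be its homotopy quotient by the rotation action of $S^1$. A map $B\to P$ determines a family of disks over $B$ up to homotopy. The classes $h$ and $w_i(T(u))$ are natural, so they come from classes $h$ and $w_i(T)$ on $P$.

\begin{lm}\label{lm:P}
We have $H^1(P;\F_2)=H^3(P;\F_2)=0$. The groups $H^2(P;\F_2)$ and $H^4(P;\F_2)$ are one-dimensional, spanned by $h$ and $h^2$.
\end{lm}

\begin{proof}
Let $\gamma\in\Gamma=\pi_1(L)$ represent the boundaries of the disks in $\cP$, and let $\Gamma'$ be its centralizer. Since $\phi(\gamma)$ generates $\Z/N$ and $\phi$ is injective on Sylow $2$-subgroups, the group $\langle\gamma\rangle$ contains a Sylow $2$-subgroup of $\Gamma$. So $\Gamma'$ has odd index, and $\tL/\Gamma'\to L$ is a mod $2$ equivalence by Proposition~\ref{prop:lens}(b).

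The evaluation map $v\mapsto v(1)$ lifts to a fibration $\cP\to\tL/\Gamma'$. Its fiber consists of the disks whose boundary is a based loop in the class $\gamma$. Restriction to the boundary fibers this space over a component of $\Omega L$, which is homotopy equivalent to $\Omega\tL$. Because the area is fixed, the fiber of this second fibration is a single component of $\Omega^2\cp^n$, which is $(2n-2)$-connected. Since $\tL$ is a simply connected mod $2$ homology sphere, $H^i(\Omega\tL;\F_2)=0$ for $0<i<n-1$. By the Serre spectral sequence, evaluation induces isomorphisms
\[
H^i(L;\F_2)\simeq H^i(\cP;\F_2),\qquad i\leq n-2.
\]
By~\eqref{eq:ring}, these groups are one-dimensional for $0\leq i\leq4$.

Up to homotopy, $\cP\to P$ is a circle bundle. The pull-back of $\alpha$ is non-zero on its fibers, because $\alpha(\gamma)\neq0$. By the Leray-Hirsch theorem, $H^*(\cP;\F_2)$ is free over $H^*(P;\F_2)$ with basis $1,\alpha$. This gives the asserted dimensions. Finally, $h$ and $h^2$ pull back to the non-zero classes $\beta$ and $\beta^2$ on $\cP$.
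\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:w2} when $N\equiv0\pmod4$]
By Lemma~\ref{lm:P}, we have $w_1(T)=0$ and $w_2(T)=\epsilon h$ on $P$ for some $\epsilon\in\F_2$. The fibrations in its proof show that the homology groups of $P$ are finitely generated. Since $H_3(P;\F_2)=0$, the reduction map $H_4(P;\Z)\to H_4(P;\F_2)$ is onto. Every integral homology class of degree $4$ is represented by a closed oriented manifold. So there is a closed oriented $4$-manifold $B\to P$ with $\int_Bh^2$ odd.

We have $p_1\equiv w_2^2\pmod2$ and $N+2=2(k+2)$. So Lemma~\ref{lm:p1} gives
\[
\epsilon\equiv\int_Bp_1(T(u))=\left(\frac{(N+1)(k+2)}3-N^2\right)\int_Bh^2\equiv k\pmod2.
\]
The universal family over each component of $\M$ is classified by a map to one of the spaces $P$. Hence $w_1(\M)=0$ and $w_2(\M)=kh$.
\end{proof}

\section{Floer cohomology in characteristic two}\label{sec:floer}

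Let $n=2k+1\geq5$. Write $N=eN'$, where $e\geq2$ is a power of $2$ and $N'$ is odd. The equation $\zeta^N=1$ has $N'$ solutions in $\kk$.

\begin{lm}\label{lm:mf}
The category $\cF_\zeta$ contains objects $E_1,\ldots,E_{e-1}$ with the following properties.
\begin{enumerate}
\item Every object of $\cF_\zeta$ is isomorphic to a finite direct sum of copies of the $E_i$.
\item $\dim\Hom^0(E_i,E_j)=\min(i,j,e-i,e-j)$.
\item Let $R=\kk[t]/(t^{e/2})$. The endomorphism algebra of $E_{e/2}$ is the commutative algebra $R\oplus R\theta$, where $R$ is even, $\theta$ is odd, and $\theta^2=\zeta(1+t+O(t^2))$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $z_i=sy_i$ with $y_1\cdots y_n=1$. Since $n$ is odd, this is a formal change of coordinates near $s=\zeta$, $y=(1,\ldots,1)$. It gives $W=s\sum y_i+s^{-n}$.

The function $\sum y_i$ on $\{y_1\cdots y_n=1\}$ has a critical point at $(1,\ldots,1)$ with value $n=1\in\kk$. In the coordinates $y_1,\ldots,y_{n-1}$, its Hessian is the sum of the identity matrix and the matrix with all entries $1$. The determinant is $n\neq0$. So, by the formal Morse lemma, $\sum y_i=1+\sum_{j=1}^ka_jb_j$ in suitable coordinates. After replacing $sa_j$ by $a_j$, we get
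\[
W=s^{-n}(s^N+1)+\sum_{j=1}^ka_jb_j.
\]
Put $s=\zeta(1+t)$. Then $s^N+1=t^e+O(t^{2e})$, so
\[
s^{-n}(s^N+1)=t^ec(t),\qquad c(t)=\zeta(1+t+O(t^2)).
\]

Kn\"orrer periodicity for a summand $ab$ holds in every characteristic~\cite{So}. So by Theorem~\ref{thm:hms}, $\cF_\zeta$ is the homotopy category of matrix factorizations of $t^ec(t)$ over $\kk[[t]]$. By the Smith normal form, every object is a sum of the factorizations $E_i=(t^i,t^{e-i}c)$ with $0<i<e$. The even morphisms from $E_i$ to $E_j$ are the homomorphisms $\kk[t]/(t^i)\to\kk[t]/(t^j)$, modulo those that factor through a free $\kk[t]/(t^e)$-module. This gives (a) and (b).

The differential of $E_{e/2}$ is $t^{e/2}\theta$, where $\theta=\left(\begin{smallmatrix}0&1\\c&0\end{smallmatrix}\right)$. In characteristic $2$, the matrix $\theta$ is a closed odd automorphism of $E_{e/2}$, and $\theta^2=c$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floer}]
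All Maslov $2$ disks have area $1/N$, so $\rho$ and $\alpha$ are constant on their boundaries. Since the disk count is even, the curvature of $(L,\rho)$ vanishes, and $d_1\alpha=0$ by Proposition~\ref{prop:oh}(b). In particular, $(L,\rho)$ is an object of $\cF$. The higher differentials vanish on $\alpha$ for degree reasons. By Proposition~\ref{prop:oh}(c), all differentials vanish on $\beta$. So the spectral sequence degenerates, by~\eqref{eq:ring} and multiplicativity.

Let $\mathcal A=HF^*((L,\rho),(L,\rho))$ with its $\Z/2$-grading. Let $x=\mathcal{CO}(H)$, and let $y\in\mathcal A$ be the odd class with leading term $\alpha$. By~\eqref{eq:ring}, the classes $1,x,\ldots,x^k$ form a basis of $\mathcal A^{\mathrm{even}}$, and $\mathcal A^{\mathrm{odd}}=\mathcal A^{\mathrm{even}}y$. Thus $\mathcal A^{\mathrm{even}}$ is commutative of dimension $N/2$.

Write $(L,\rho)\simeq\bigoplus_\zeta L_\zeta$ with $L_\zeta\in\cF_\zeta$, and decompose each $L_\zeta$ as in Lemma~\ref{lm:mf}(a). Suppose some $L_\zeta$ has two or more summands. By Lemma~\ref{lm:mf}(b), there is a non-zero even morphism from the first to the second. It does not commute with the projection onto the first, which is a contradiction.

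So each $L_\zeta$ is zero or a single $E_i$. Its even endomorphism algebra has dimension at most $e/2$, with equality only for $E_{e/2}$. These $N'$ dimensions add up to $N/2=N'e/2$. Hence
\begin{equation}\label{eq:iso}
L_\zeta\simeq E_{e/2}\qquad\text{for every }\zeta.
\end{equation}
The standard $\rp^n$ is of lens type with even disk count, so it also satisfies~\eqref{eq:iso}. Therefore $(L,\rho)\simeq\rp^n\not\simeq0$.

It remains to exclude $4\mid m$. In that case $\alpha^2=0$, so $y^2$ lies in the lowest step of the filtration. That is, $y^2$ is a scalar multiple of the unit. Also $m\mid N$ gives $e\geq4$, so $t\neq0$ in $R$. The component of $y$ on $L_\zeta$ generates $R\theta$ over $R$, so it equals $r\theta$ with $r(0)\neq0$. In characteristic $2$ we have $r^2=r(0)^2+O(t^2)$. Thus
\[
(r\theta)^2=r(0)^2\,\zeta\,(1+t+O(t^2)),
\]
which is not a scalar. So $4\nmid m$. Since $L$ is of lens type, $m$ is even.
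\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Gamma=\pi_1(L)$ is finite, so Section~\ref{ssec:inv} applies. By Theorem~\ref{thm:ks}, it suffices to prove that $m=2$. If $n$ is even, then $|\Gamma|$ divides $\chi(\tL)=2$. So $m\leq2$, and $m\neq1$ by Lemma~\ref{lm:seidel}.

Let $n\geq5$ be odd, and suppose that $m\neq2$. By Proposition~\ref{prop:lens}(b), $L$ is of lens type. It has even disk count, by definition if $N_L>2$ and by Theorem~\ref{thm:parity} if $N_L=2$. So Theorem~\ref{thm:floer} gives $m=2m'$ with $m'$ odd, and $m'>1$ by assumption. It also gives
\begin{equation}\label{eq:nonzero}
HF^*(L,(L,\rho))\neq0
\end{equation}
for every character $\rho:\Gamma\to\Z/m\to\Z/m'\to\kk^\times$.

Let $\Gamma'$ be the kernel of $\Gamma\to\Z/m'$. Since $m'$ is odd, there are $m'$ such characters, and
\[
H^*(\tL/\Gamma';\kk)=\bigoplus_\rho H^*(L;\rho).
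\]
By Proposition~\ref{prop:lens}(b), the trivial character accounts for the whole left-hand side. So $H^*(L;\rho)=0$ for every non-trivial $\rho$. By Proposition~\ref{prop:oh}(a), this contradicts~\eqref{eq:nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
If $S^n/\Gamma$ has a Lagrangian embedding, then $|\Gamma|=2$ by Theorem~\ref{thm:main}. The only orthogonal involution acting freely on $S^n$ is $-1$. Conversely, $\rp^n\subset\cp^n$ is Lagrangian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
By Theorem~\ref{thm:main}, we need only exclude total Betti number $3$. In that case $\chi(\tL)$ is odd, so $n$ is even and $\pi_1(L)$ has odd order. Then $L$ is orientable and $[L]\cdot[L]=\pm\chi(L)\neq0$. But $\int_L\omega^{n/2}=0$, so $[L]=0$ in $H_n(\cp^n;\Z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rp}]
By Proposition~\ref{prop:lens}(a), $L$ is of lens type and $m\equiv2\pmod4$. If $N_L=2$, then $N=m\equiv2\pmod4$, so Theorem~\ref{thm:parity} applies with no condition on the universal cover. Thus $L$ has even disk count, and $L\simeq\rp^n$ in $\cF$ by Theorem~\ref{thm:floer}. If $L'$ is a second such Lagrangian, transverse to $L$, then
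\[
\#(L\cap L')\geq\dim HF^*(L,L')=\dim HF^*(\rp^n,\rp^n)=n+1.\qedhere
\]
\end{proof}

\end{document}
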